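\documentclass{llncs}

\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}

\newcommand{\ssi}{\subseteq_i}
\newcommand{\si}{\supseteq_i}
\newcommand{\gem}{\overline{P_1+P_4}}
\newcommand{\dia}{\overline{2P_1+P_2}}
\newcommand{\clm}[2]{\medskip\noindent{\em Claim #1. #2}\\}
\newcommand{\thmcase}[2]{\medskip\noindent{\em Case #1: #2}\\}
\newtheorem{oproblem}{Open Problem}

\title{Well-Quasi-Ordering versus Clique-Width:\\ A Dichotomy for Bigenic Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Dabrowski, Lozin and Paulusma reduced the question of which classes defined by two forbidden induced subgraphs are well-quasi-ordered by the induced subgraph relation to nine open cases, and later to six. We settle all six, and so obtain a complete dichotomy. Five of the classes are well-quasi-ordered, even when vertices carry labels. In the sixth, the class of $(\gem,P_2+P_3)$-free graphs, we construct an infinite antichain. It follows that labelled and unlabelled well-quasi-orderability coincide for classes with two forbidden induced subgraphs. It also follows that all such classes satisfy the conjecture that finitely defined well-quasi-ordered classes have bounded clique-width.
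\end{abstract}

\section{Introduction}\label{s-intro}

A class of graphs is well-quasi-ordered by a containment relation if every infinite sequence of its members has a term that is contained in a later term. For the minor relation this is true of every class, by the theorem of Robertson and Seymour~\cite{RS04}. For the induced subgraph relation it already fails for the cycles. One would therefore like to know which {\em hereditary} classes, that is, classes closed under vertex deletion, are well-quasi-ordered by this relation, and what structure their members have.

Daligault, Rao and Thomass\'e~\cite{DRT10} asked whether such classes must have bounded clique-width. Lozin, Razgon and Zamaraev~\cite{LRZ18} found one that does not, but it has infinitely many minimal forbidden induced subgraphs. This led to the following conjecture.

\begin{conjecture}[\cite{DLP18,LRZ18}]\label{c-f}
Every class that is defined by finitely many forbidden induced subgraphs and is well-quasi-ordered by the induced subgraph relation has bounded clique-width.
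\end{conjecture}

\noindent
Duron, M\"ahlmann and Toru\'nczyk~\cite{DMT26} recently proved that a hereditary class has bounded clique-width if it is well-quasi-ordered in the presence of vertex labels. This does not settle Conjecture~\ref{c-f}: Brignall, Engen and Vatter~\cite{BEV18} gave a class with 14 forbidden induced subgraphs that is well-quasi-ordered without labels, but not with them.

The class of $H$-free graphs is well-quasi-ordered exactly when $H$ is an induced subgraph of~$P_4$~\cite{Da90}. The systematic study of {\em bigenic} classes, which have two forbidden induced subgraphs, was begun by Korpelainen and Lozin~\cite{KL11}. Up to a natural equivalence they left 14 cases open, two of which were solved by Atminas and Lozin~\cite{AL15}. Dabrowski, Lozin and Paulusma~\cite{DLP18} solved three more. In particular, they proved that $(\dia,P_2+P_3)$-free graphs are well-quasi-ordered by the labelled induced subgraph relation. The same authors then settled the three triangle-free cases~\cite{DLP20}. This left the following six classes of $(H_1,H_2)$-free graphs (see also the survey~\cite{DJP19}):
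\begin{enumerate}[(i)]
\item $H_1=\dia$ and $H_2\in\{P_1+2P_2,\ P_1+P_4\}$;
\item $H_1=\gem$ and $H_2\in\{P_1+P_4,\ 2P_2,\ P_5,\ P_2+P_3\}$.
\end{enumerate}
The last of these was also the only bigenic class for which Conjecture~\ref{c-f} had not been verified.

\subsection*{Our Results}

We complete the classification. In Section~\ref{s-yes} we prove that the following three classes are well-quasi-ordered by the labelled induced subgraph relation:
\begin{itemize}
\item $(\gem,P_5)$-free graphs (Theorem~\ref{t-p5});
\item $(\gem,P_1+P_4)$-free graphs (Theorem~\ref{t-cogem});
\item $(\dia,P_1+2P_2)$-free graphs (Theorem~\ref{t-diamond}).
\end{itemize}
These cover five of the six cases. In Section~\ref{s-no} we show that $(\gem,P_2+P_3)$-free graphs are not well-quasi-ordered, even without labels (Theorem~\ref{t-no}). The resulting dichotomy is Theorem~\ref{t-main} in Section~\ref{s-state}. It implies Conjecture~\ref{c-f} for all bigenic classes, and it shows that labels make no difference for these classes.

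The three classes above were known to have bounded clique-width~\cite{BLM04,BLM05,DDP17}, and structural descriptions of the first two appear in~\cite{BK05,BLM04,KM18}. Bounded clique-width does not exclude infinite antichains, so we need decompositions that respect the order. Atminas and Lozin~\cite{AL15} showed that modular decomposition does. In Section~\ref{s-permitted} we extend this to the bi-joins of de Montgolfier and Rao~\cite{MR05} and, when a path is forbidden, to the splits of Cunningham~\cite{Cu82}. For the earlier use of these decompositions in connection with clique-width, see Rao's thesis~\cite{Ra06}. A single lemma on $\gem$-free graphs then supplies splits for the first class and bi-joins for the second.

For the third class we follow Dabrowski, Dross and Paulusma~\cite{DDP17} in partitioning the graph around a clique and ordering its triangles, and we use the slices of~\cite{DLP20}. The new step is to take the slices to be the strong components of an auxiliary digraph, and to show that each contains at most one triangle.

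\section{Preliminaries}\label{s-prelim}

All graphs are finite and simple. We write $P_n$, $C_n$ and $K_n$ for the path, cycle and complete graph on $n$ vertices, $G+H$ for a disjoint union, $sG$ for $s$ disjoint copies of~$G$, and $\overline{G}$ for the complement of~$G$. The graphs $\dia$ and $\gem$ are the {\em diamond} and the {\em gem}. Thus a graph is gem-free if and only if no neighbourhood $N(v)$ contains an induced~$P_4$. The subgraph induced by a set $S$ is $G[S]$, and $H\ssi G$ means that $G$ has an induced subgraph isomorphic to~$H$. A {\em linear forest} is a disjoint union of paths. The notation $u_1-u_2-\cdots-u_n$ always denotes an {\em induced} path.

Two disjoint vertex sets are {\em complete} to each other if all edges between them are present, and {\em anti-complete} if none is. A vertex outside a set $S$ {\em distinguishes}~$S$ if it is neither complete nor anti-complete to~$S$. If no vertex does so, then $S$ is a {\em module}. A graph $G$ is {\em prime} if it has no module $S$ with $1<|S|<|V(G)|$.

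An infinite sequence $x_1,x_2,\ldots$ in a quasi-order is {\em bad} if there are no $i<j$ with $x_i\leq x_j$. A {\em well-quasi-order} is a quasi-order with no bad sequence. Finite unions and finite products of well-quasi-ordered sets are well-quasi-ordered.

\begin{lemma}[Higman's Lemma~\cite{Hi52}]\label{l-higman}
The finite sequences over a well-quasi-order are well-quasi-ordered, where $(a_1,\ldots,a_m)\leq(b_1,\ldots,b_n)$ if there are indices $i_1<\cdots<i_m$ with $a_j\leq b_{i_j}$ for all~$j$.
\end{lemma}

\subsection*{Labelled Induced Subgraphs}

Suppose that the vertices of $G$ and $H$ carry labels from a quasi-order~$W$. An {\em embedding} of $G$ in $H$ is an isomorphism onto an induced subgraph of $H$ such that the label of each vertex is at most the label of its image. A class is {\em labelled well-quasi-ordered} if, for every well-quasi-order~$W$, its $W$-labelled members are well-quasi-ordered by embeddability. Finite classes have this property. It is preserved by taking finite unions of classes, and by forming disjoint unions of a bounded number of graphs.

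A {\em subgraph complementation} exchanges the edges and non-edges inside a vertex set. A {\em bipartite complementation} does the same between two disjoint vertex sets. We need three known results.

\begin{lemma}[\cite{AL15}]\label{l-prime}
A hereditary class is labelled well-quasi-ordered if the set of its prime members is, or if the set of its connected members is. In particular, the class of $P_4$-free graphs is labelled well-quasi-ordered.
\end{lemma}

\begin{lemma}[\cite{DLP18}]\label{l-operations}
Let $c$ be a constant and let $\cal G$ be labelled well-quasi-ordered. Then so is the class of graphs that can be obtained from, or turned into, a member of $\cal G$ by at most $c$ vertex deletions, subgraph complementations and bipartite complementations.
\end{lemma}

\begin{lemma}[\cite{AL15,DLP18,DLP20,KL11}]\label{l-known}
The classes of $(\dia,P_5)$-free graphs, $(\dia,\allowbreak P_2+P_3)$-free graphs and $(K_3,P_1+P_5)$-free graphs are labelled well-quasi-ordered.
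\end{lemma}

\section{Permitted Graph Decompositions}\label{s-permitted}

In this section we extend Lemma~\ref{l-prime} to two more general decompositions.

\begin{definition}
Let $(S,S')$ be a partition of $V(G)$ with $|S|,|S'|\geq2$. It is a {\em split} if there are sets $A\subseteq S$ and $A'\subseteq S'$ such that the adjacent pairs in $S\times S'$ are exactly those in $A\times A'$. It is a {\em bi-join} if there are such sets for which the adjacent pairs are exactly those in $(A\times A')\cup((S\setminus A)\times(S'\setminus A'))$.
\end{definition}

\noindent
If $S$ is a module and $|S|,|S'|\geq 2$, then $(S,S')$ is both a split and a bi-join. A bi-join of $G$ is also a bi-join of~$\overline{G}$.

\subsection{Splits}

Splits do not preserve labelled well-quasi-orderability in general. Every linear forest on at least four vertices has a split, yet the paths with marked end-vertices form an antichain. We show that long paths are the only obstacle, using the minimal bad sequence argument of Nash-Williams~\cite{NW63}.

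\begin{lemma}\label{l-split}
Let $\cal G$ be a hereditary class of $P_k$-free graphs, for some~$k$. If the set of graphs in $\cal G$ that have no split is labelled well-quasi-ordered, then so is~$\cal G$.
\end{lemma}

\begin{proof}
Fix a well-quasi-order~$W$. A {\em rooted graph} is a connected graph in $\cal G$ in which one vertex is the root and all other vertices are labelled from~$W$. Its {\em height} is the largest distance from the root to a vertex. We write $F\leq G$ if some embedding of $F$ in $G$ sends root to root.

Let ${\cal R}_h$ be the set of rooted graphs of height at most~$h$. We prove by induction on $h$ that ${\cal R}_h$ is well-quasi-ordered. This suffices by Lemma~\ref{l-prime}, since all heights are less than $k$ and labels on the roots can be compared separately. The case $h=0$ is trivial.

Suppose that ${\cal R}_{h-1}$ is well-quasi-ordered but ${\cal R}_h$ is not. Choose a bad sequence $G_1,G_2,\ldots$ in ${\cal R}_h$ such that each $G_n$ has as few vertices as possible, subject to $G_1,\ldots,G_n$ being the start of a bad sequence in ${\cal R}_h$. Let $\cal B$ be the set of all $F\in{\cal R}_h$ such that $F\leq G_n$ and $|V(F)|<|V(G_n)|$ for some $n=n(F)$.

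\clm{1}{The set $\cal B$ is well-quasi-ordered.}
Suppose $F_1,F_2,\ldots$ is a bad sequence in~$\cal B$. After discarding initial terms, we may assume that $n=n(F_1)$ is the smallest of the numbers $n(F_j)$. If $G_i\leq F_j$ with $i<n$, then $G_i\leq G_{n(F_j)}$, which is impossible. Hence $G_1,\ldots,G_{n-1},F_1,F_2,\ldots$ is bad, contrary to the choice of~$G_n$.

\medskip\noindent
The rooted graphs with at most two vertices are well-quasi-ordered, so infinitely many $G_n$ have at least three vertices. Let $G$ be one of these, with root~$v$. The {\em frontier} of a non-empty set $S\subseteq V(G)\setminus\{v\}$ consists of the vertices of $S$ with a neighbour outside~$S$. It is non-empty because $G$ is connected. We call $S$ a {\em branch} if all vertices of its frontier have the same neighbours outside~$S$.

Single vertices are branches, so we can partition $V(G)\setminus\{v\}$ into branches $S_1,\ldots,S_m$ with $m\geq2$. We do this with $m$ as small as possible. Let $A_i$ be the frontier of $S_i$ and choose $a_i\in A_i$. Put $S_0=A_0=\{v\}$ and $a_0=v$, and let $H=G[\{a_0,\ldots,a_m\}]$. By the definition of a branch, the following holds for $i\neq j$:
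\begin{itemize}
\item[$(*)$] if $a_i$ and $a_j$ are adjacent, then the edges between $S_i$ and $S_j$ are the pairs in $A_i\times A_j$; otherwise $S_i$ is anti-complete to~$S_j$.
\end{itemize}

\clm{2}{The graph $H$ has no split.}
Suppose $(Z,Z')$ is a split of $H$ with $v\in Z'$. By $(*)$, the union of the sets $S_i$ with $a_i\in Z$ is a branch. Merging these sets reduces the number of branches, as $|Z|\geq2$, and leaves at least two, as $|Z'|\geq2$. This contradicts the choice of~$m$.

\medskip\noindent
For $i\geq1$, choose a vertex $v_i\notin S_i$ that is complete to~$A_i$, taking $v_i=v$ if possible. Let $D_i$ be the connected graph $G[S_i\cup\{v_i\}]$, rooted at~$v_i$.

\clm{3}{Each $D_i$ belongs to ${\cal B}\cup{\cal R}_{h-1}$.}
Take a shortest path in $G$ from $v$ to a vertex $u\in S_i$. It enters $S_i$ for the last time at a vertex of~$A_i$. So the distance from $v_i$ to $u$ in $D_i$ is at most~$h$, and it is at most $h-1$ if $v$ has no neighbour in~$A_i$. Thus $D_i\in{\cal R}_{h-1}$ if $v_i\neq v$. If $v_i=v$, then $D_i\in{\cal R}_h$ and $D_i\leq G$. Also $D_i$ has fewer vertices than $G$, since $m\geq2$, so $D_i\in\cal B$.

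\medskip\noindent
Label each vertex $a_i$ of $H$, $i\geq1$, with the rooted graph~$D_i$, and give $a_0$ a special label incomparable with all others. By Claims~1 and~3, the labels come from a well-quasi-order that does not depend on~$G$. By Claim~2 and our hypothesis, there is a term $G$ of the bad sequence and a later term $G'$ whose labelled graphs $H$ and $H'$ admit an embedding $a_i\mapsto a'_{f(i)}$. Here $f(0)=0$ and $D_i\leq D'_{f(i)}$ for $i\geq1$.

The embedding of $D_i$ sends $A_i$ into $A'_{f(i)}$ and $S_i\setminus A_i$ into $S'_{f(i)}\setminus A'_{f(i)}$, because the frontiers are the neighbourhoods of the roots. By $(*)$, these maps together with $v\mapsto a_0'$ show that $G\leq G'$, a contradiction.\qed
\end{proof}

\subsection{Bi-joins}

For bi-joins no extra hypothesis is needed. We use the observation of de Montgolfier and Rao~\cite{MR05} that Seidel switching turns bi-joins into modules.

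\begin{lemma}\label{l-bijoin}
Let $\cal G$ be a hereditary class. If the set of graphs in $\cal G$ that have no bi-join is labelled well-quasi-ordered, then so is~$\cal G$.
\end{lemma}

\begin{proof}
For $G\in\cal G$ and $v\in V(G)$, obtain $G_v$ by deleting $v$ and applying a bipartite complementation between its neighbours and its non-neighbours. These graphs form a hereditary class~${\cal G}^*$, as the construction commutes with deleting a vertex other than~$v$.

Suppose $G$ has a bi-join $(S,S')$, named so that $v\in S'$. Put $A=N(v)\cap S$. In $G$, the neighbourhood in $S$ of any $w\in S'\setminus\{v\}$ is $A$ or $S\setminus A$. Passing to $G_v$ replaces this set by its symmetric difference with $A$ or with $S\setminus A$, and the result is $\emptyset$ or~$S$. So $S$ is a module of $G_v$, and $G_v$ is not prime.

Hence every prime graph in ${\cal G}^*$ arises from a graph in $\cal G$ with no bi-join. By Lemmas~\ref{l-operations} and~\ref{l-prime}, the class ${\cal G}^*$ is labelled well-quasi-ordered. By Lemma~\ref{l-operations}, so is~$\cal G$.\qed
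\end{proof}

\section{Three New Well-Quasi-Ordered Classes}\label{s-yes}

We first describe a gem-free graph around an induced diamond. We apply this description to the two gem-free classes and then turn to the diamond-free class.

\subsection{$\gem$-free graphs containing a $\dia$}

\begin{lemma}\label{l-partition}
Let $G$ be a gem-free graph with an induced diamond. Then $V(G)$ can be partitioned into sets $P,Q,U,X,Y,R$, of which the last four may be empty, such that:
\begin{enumerate}[(i)]
\item $|P|,|Q|\geq2$ and $P$ is complete to $Q\cup U$;
\item $P$ is anti-complete to $Y\cup R$, and $Q$ is anti-complete to $U\cup X\cup R$;
\item for every $x\in X$ there are non-adjacent $r,s\in P$ such that $x$ is adjacent to $r$ but not to~$s$;
\item for every $y\in Y$ there are adjacent $q,q'\in Q$ such that $y$ is adjacent to $q$ but not to~$q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider disjoint sets $P$ and $Q$, each of size at least two and complete to each other, such that $\overline{G}[P]$ and $G[Q]$ are connected. The diamond provides such a pair. Choose one with $P\cup Q$ maximal, and let $w$ be any other vertex. By connectivity, if $w$ distinguishes $P$ then it has vertices $r,s$ as in~(iii), and if it distinguishes $Q$ then it has vertices $q,q'$ as in~(iv). It cannot do both, since then $w-r-q'-s$ would lie in~$N(q)$.

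If $w$ is complete to $P$, then it is anti-complete to~$Q$, as otherwise it could be added to~$Q$. We put such vertices in~$U$. If $w$ is not complete to $P$, then it is not complete to $Q$, as otherwise it could be added to~$P$. We put such a vertex in $X$ if it distinguishes~$P$, in $Y$ if it distinguishes~$Q$, and in $R$ otherwise. Properties (i)--(iv) follow.\qed
\end{proof}

\noindent
Whenever we consider a vertex $x\in X$ or $y\in Y$ below, the letters $r,s$ and $q,q'$ denote the vertices given by (iii) and~(iv). Note that every vertex of $Y\cup R$ has a non-neighbour in~$Q$. Also, if $Y=\emptyset$ then $Q$ is a module, so $G$ has both a split and a bi-join.

\subsection{$(\gem,P_5)$-free graphs}

\begin{lemma}\label{l-p5}
Every $(\gem,P_5)$-free graph with an induced diamond has a split.
\end{lemma}

\begin{proof}
Take the partition of Lemma~\ref{l-partition}. We may assume that there is a vertex $y\in Y$. Let $x\in X$.

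If $x$ has a neighbour $w\in Y\cup R$, let $t\in Q$ be non-adjacent to~$w$. Then $w-x-r-t-s$ is an induced~$P_5$. So $X$ is anti-complete to $Y\cup R$.

Suppose $x$ has a neighbour $u\in U$. If $u$ is adjacent to $y$, we obtain the path $x-u-y-q-q'$. Otherwise we obtain $x-u-s-q-y$. So $X$ is also anti-complete to~$U$.

The edges leaving $P\cup X$ are therefore exactly the pairs in $P\times(Q\cup U)$, and $(P\cup X,\ Q\cup U\cup Y\cup R)$ is a split.\qed
\end{proof}

\begin{theorem}\label{t-p5}
The class of $(\gem,P_5)$-free graphs is labelled well-quasi-ordered.
\end{theorem}

\begin{proof}
By Lemma~\ref{l-p5}, its members with no split are $(\dia,P_5)$-free. Apply Lemmas~\ref{l-known} and~\ref{l-split}.\qed
\end{proof}

\subsection{$(\gem,P_1+P_4)$-free graphs}

In these graphs no vertex is complete or anti-complete to an induced~$P_4$. The class is closed under complementation. We treat the graphs without and with an induced $C_5$ separately.

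\begin{lemma}\label{l-noC5}
Every $(\gem,P_1+P_4,C_5)$-free graph with an induced diamond has a bi-join.
\end{lemma}

\begin{proof}
Take the partition of Lemma~\ref{l-partition}. Again we may assume that $Y\neq\emptyset$. Let $U_1$ be the set of vertices in $U$ with a neighbour in~$X$. Let $U_2$ be the set of vertices in $U\setminus U_1$ with a neighbour in~$U_1$, and let $U_3=U\setminus(U_1\cup U_2)$.

\clm{1}{$X$ is complete to $Y\cup R$.}
Let $x\in X$ and $w\in Y\cup R$, and let $t\in Q$ be non-adjacent to~$w$. Then $w$ has a neighbour on $x-r-t-s$, and this can only be~$x$.

\clm{2}{$U_1$ is complete to $Y\cup R$.}
Let $u\in U_1$ be adjacent to $x\in X$. If $u$ is non-adjacent to some $y\in Y$, then $x,u,s,q,y$ induce a~$C_5$. So $u$ is complete to~$Y$. Now suppose $u$ is non-adjacent to $z\in R$, and take any $y\in Y$. The vertex $z$ has a neighbour on $y-u-r-q'$, and this can only be~$y$. But then $z-y-u-r$ lies in $N(x)$, a contradiction.

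\clm{3}{$U_2$ is complete to $Y\cup R$ and anti-complete to~$U_3$.}
Let $u'\in U_2$ be adjacent to $u\in U_1$, and let $x\in X$ be adjacent to~$u$. If $u'$ is non-adjacent to $w\in Y\cup R$, then $w-x-r-u'$ lies in~$N(u)$. If $u'$ is adjacent to $u''\in U_3$, then $x-u-u'-u''$ lies in~$N(r)$. Both are impossible.

\medskip\noindent
Put $B=X\cup U_1\cup U_2$. Then $B$ is complete to $Y\cup R$ and anti-complete to $Q\cup U_3$, while the opposite holds for~$P$. So $(P\cup B,\ Q\cup U_3\cup Y\cup R)$ is a bi-join.\qed
\end{proof}

The graphs with an induced $C_5$ are described in detail in~\cite{KM18}. We need only the following statement, which we prove directly.

\begin{lemma}\label{l-C5}
Let $G$ be a $(\gem,P_1+P_4)$-free graph with an induced $C_5$ and no bi-join. Then at most $20$ bipartite complementations turn $G$ into a $P_4$-free graph.
\end{lemma}

\begin{proof}
Let $C=v_1v_2v_3v_4v_5$ be an induced cycle, with subscripts taken modulo~$5$. Any four vertices of a $C_5$ induce a~$P_4$. So every vertex outside an induced $C_5$ has two or three neighbours on it. It follows that the ten sets
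\begin{align*}
A_i&=\{v_i\}\cup\{w\notin C \mid N(w)\cap(C\setminus\{v_i\})=\{v_{i-1},v_{i+1}\}\},\\
B_i&=\{w\notin C \mid N(w)\cap(C\setminus\{v_i\})=\{v_{i-2},v_{i+2}\}\}
\end{align*}
partition $V(G)$. By symmetry, it suffices to prove each of the next three claims for the subscripts $1$ and~$3$.

\clm{1}{$A_i$ is anti-complete to $A_{i\pm2}$.}
Suppose $a_1\in A_1$ and $a_3\in A_3$ are adjacent. Then neither lies on~$C$. The vertex $a_1$ has the neighbours $v_2,a_3,v_5$ on the induced cycle $v_1v_2a_3v_4v_5$, so it is non-adjacent to~$v_1$. Likewise $a_3$ is non-adjacent to~$v_3$. Now $v_1$ is anti-complete to $a_1-a_3-v_4-v_3$, a contradiction.

\clm{2}{$B_i$ is complete to $A_{i\pm2}$.}
Suppose $b\in B_1$ and $a\in A_3$ are non-adjacent, so $a\neq v_3$. The neighbours of $b$ on the induced cycle $C'=v_1v_2av_4v_5$ must be $v_1$ and~$v_4$. With respect to $C'$ we therefore have $b\in A_5$ and $v_3\in A_3$. As $b$ and $v_3$ are adjacent, this contradicts Claim~1 applied to~$C'$.

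\clm{3}{$B_i$ is complete to $B_{i\pm2}$.}
If $b_1\in B_1$ and $b_3\in B_3$ were non-adjacent, then $v_2$ would be anti-complete to $b_1-v_4-v_5-b_3$.

\clm{4}{$A_i$ is complete to $A_{i\pm1}$, and $B_i$ is anti-complete to $A_{i\pm1}\cup B_{i\pm1}$.}
In $\overline{G}$, the cycle $v_1v_3v_5v_2v_4$ assigns the same sets $A_i$ and $B_i$ to each vertex~$v_i$. Apply Claims 1--3 to this cycle.

\medskip\noindent
Put $S_i=A_i\cup B_i$. If there is a vertex $b\in B_j$ with $j\neq i$, then $b$ is complete or anti-complete to~$S_i$, so $G[S_i]$ is $P_4$-free. Otherwise $|S_i|=1$, since the claims would make $(S_i,V(G)\setminus S_i)$ a bi-join if $|S_i|\geq2$. So all five graphs $G[S_i]$ are $P_4$-free. The claims list $20$ complete pairs of sets, and these account for all edges between different sets~$S_i$. Complementing these pairs leaves $G[S_1]+\cdots+G[S_5]$.\qed
\end{proof}

\begin{theorem}\label{t-cogem}
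The class of $(\gem,P_1+P_4)$-free graphs is labelled well-quasi-ordered.
\end{theorem}

\begin{proof}
By Lemma~\ref{l-bijoin} we need only consider graphs $G$ with no bi-join. Those with an induced $C_5$ are labelled well-quasi-ordered by Lemmas~\ref{l-C5}, \ref{l-prime} and~\ref{l-operations}. If $G$ is $C_5$-free, then Lemma~\ref{l-noC5} applied to $G$ and to $\overline{G}$ shows that $G$ is $(\dia,2P_1+P_2)$-free. Since $2P_1+P_2\ssi P_2+P_3$, Lemma~\ref{l-known} applies.\qed
\end{proof}

\subsection{$(\dia,P_1+2P_2)$-free graphs}

Consider a graph whose vertex set is partitioned into three, possibly empty, independent sets $V_1,V_2,V_3$. We call these sets {\em parts} and take their subscripts modulo~$3$. A set of three vertices is {\em rainbow} if it meets every part. As in~\cite{DLP20}, an ordered partition $S_1,\ldots,S_m$ of the vertex set is a partition into {\em slices} if, for $a<b$, a vertex of $S_a\cap V_i$ is adjacent to a vertex of $S_b\cap V_j$ exactly when $j=i+1$.

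\begin{lemma}[\cite{DLP20}]\label{l-slices}
If $\cal G$ is labelled well-quasi-ordered, then so is the class of $3$-partite graphs that can be partitioned into slices, each of which induces a graph in~$\cal G$.
\end{lemma}

\noindent
Indeed, once the part of each vertex is added to its label, this follows from Lemma~\ref{l-higman} applied to the sequences of slices.

\begin{lemma}\label{l-tripartite}
Let $\cal T$ be the class of diamond-free graphs $G$ that can be partitioned into independent sets $V_1,V_2,V_3$ such that no rainbow set is independent and every $G[V_i\cup V_j]$ is $2P_2$-free. Then $\cal T$ is labelled well-quasi-ordered.
\end{lemma}

\begin{proof}
Let $G\in\cal T$. Define a digraph $D$ on $V(G)$ as follows. For $x\in V_i$ and $y\in V_{i+1}$, add the arc $x\to y$ if $x$ and $y$ are adjacent, and the arc $y\to x$ otherwise. A directed $3$-cycle in $D$ is a rainbow clique or a rainbow independent set. So the directed $3$-cycles are precisely the triangles of~$G$. No directed $4$-cycle lies within two parts, since its vertices would induce a~$2P_2$.

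\clm{1}{The triangles of $G$ are pairwise vertex-disjoint.}
Two triangles with a common edge would form a diamond, as their other vertices lie in the same part. Suppose the triangles $xyz$ and $xy'z'$ share only~$x$, where $y$ and $y'$ lie in the same part. Since $y,z,y',z'$ do not induce a $2P_2$, one of $yz'$ and $y'z$ is an edge. This again gives two triangles with a common edge.

\clm{2}{All arcs between two distinct triangles go in the same direction.}
Let the triangles be $x_1x_2x_3$ and $y_1y_2y_3$, with $x_i,y_i\in V_i$. By Claim~1, each vertex of one has at most one neighbour in the other. For every $i$, at least one of $x_iy_{i+1}$ and $y_ix_{i+1}$ is an edge, as $G[V_i\cup V_{i+1}]$ is $2P_2$-free. By symmetry, let $x_1y_2$ be an edge. Then $y_2x_3$ is not, so $x_2y_3$ is. Then $y_3x_1$ is not, so $x_3y_1$ is. There can be no further edges, and so every arc goes from the first triangle to the second.

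\clm{3}{Every strong component of $D$ contains at most one triangle.}
Suppose a strong component contains distinct triangles $T$ and~$T'$. By Claim~2 we may assume that no arc goes from $T$ to~$T'$. Choose a vertex of $T$ and a vertex of $T'$ in different parts, and let $p_0,\ldots,p_\ell$ be a shortest directed path from the former to the latter. Then $\ell\geq2$. If $j\geq i+2$, then either $p_i$ and $p_j$ lie in the same part, or $p_j\to p_i$.

Put $T_i=\{p_i,p_{i+1},p_{i+2}\}$. Either $T_i$ is a triangle, or $p_i$ and $p_{i+2}$ lie in the same part. For $i\leq \ell-3$, exactly one of $T_i$ and $T_{i+1}$ is a triangle. Indeed, they are not both triangles, by Claim~1. If neither were, then $p_i,\ldots,p_{i+3}$ would form a directed $4$-cycle within two parts.

Suppose $T_0$ is a triangle. Then $T_0=T$ by Claim~1, so $p_2\in T$ and hence $\ell\geq4$. But then $T_2$ is a second triangle containing~$p_2$, contrary to Claim~1.

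So $p_0$ and $p_2$ lie in the same part. Then $\ell\geq3$, and $T_1$ is a triangle. It differs from $T$ because it does not contain~$p_0$. As $p_3$ is not in the part of $p_0$ and~$p_2$, we have $p_3\to p_0$. Together with $p_0\to p_1$, this contradicts Claim~2.

\clm{4}{If a vertex set contains no triangle of $G$, then it contains no directed cycle of~$D$.}
Otherwise take a shortest directed cycle in the set. No arc joins two non-consecutive vertices of this cycle, so any two such vertices lie in the same part. If the length were at least five, then the first, third and fourth vertices would lie in one part, although the last two are joined by an arc. If the length were four, the cycle would lie within two parts. So the cycle is a triangle, a contradiction.

\medskip\noindent
Order the strong components of $D$ so that all arcs between them go forwards. By the definition of~$D$, this is a partition of $G$ into slices. By Claims~3 and~4, each slice becomes acyclic in $D$ after deleting at most one vertex, and can then itself be partitioned into one-vertex slices. By Lemmas~\ref{l-slices} and~\ref{l-operations}, the graphs induced by the strong components form a labelled well-quasi-ordered class. A second application of Lemma~\ref{l-slices} completes the proof.\qed
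\end{proof}

\begin{theorem}\label{t-diamond}
The class of $(\dia,P_1+2P_2)$-free graphs is labelled well-quasi-ordered.
\end{theorem}

\begin{proof}
By Lemma~\ref{l-prime} it suffices to consider a prime graph $G$ in the class. Since $P_1+2P_2\ssi P_1+P_5$, Lemma~\ref{l-known} covers the triangle-free graphs. So let $K=\{v_1,\ldots,v_p\}$ be a maximum clique of $G$, with $p\geq3$. As $G$ is diamond-free, every other vertex has at most one neighbour in~$K$. Let $V_i$ be the set of vertices outside $K$ adjacent to~$v_i$, and let $U$ be the set of vertices with no neighbour in~$K$.

We will use the following observation. A set that is anti-complete to an edge induces a $(P_1+P_2)$-free graph, that is, a complete multipartite graph. In particular, two non-adjacent vertices of such a set have the same neighbours in it.

\thmcase{1}{$p\geq5$.}
Any three vertices outside $K$ are anti-complete to some edge of~$K$. So $V(G)\setminus K$ induces a complete multipartite graph. Being diamond-free, this graph is complete, complete bipartite or edgeless, so at most one subgraph or bipartite complementation removes its edges. If we also complement~$K$, we obtain a disjoint union of stars and isolated vertices, which is $P_4$-free. Lemmas~\ref{l-prime} and~\ref{l-operations} apply.

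\thmcase{2}{$p=4$.}
Suppose one of $U,V_1,\ldots,V_4$ contains non-adjacent vertices $x$ and~$y$. For any third vertex $z\notin K$, the set $\{x,y,z\}$ is anti-complete to an edge of~$K$, so $z$ does not distinguish $\{x,y\}$. Neither does any vertex of~$K$. This contradicts the primality of~$G$. So all five sets are cliques, and $G$ has at most $24$ vertices.

\thmcase{3}{$p=3$.}
Each set $U\cup V_i$ is anti-complete to an edge of~$K$, so it induces a complete multipartite graph. In particular, $G[U]$ is $P_4$-free. Each $G[V_i]$ is also $(P_3,K_3)$-free, since $G$ has no induced diamond or~$K_4$. So $V_i$ is independent or consists of two adjacent vertices. After deleting at most six vertices, we may assume that every $V_i$ is independent. We will not use primality again.

Every vertex of $U$ is now complete or anti-complete to each~$V_i$. Deleting $K$ and applying three bipartite complementations therefore leaves $G[U]+H$, where $H=G[V_1\cup V_2\cup V_3]$. Any two parts of $H$ are anti-complete to a vertex of~$K$, so they induce a $2P_2$-free graph. Let $Z$ be the union of all rainbow independent sets in~$H$.

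\clm{1}{Let $\{x_1,x_2,x_3\}$ be independent, with $x_i\in V_i$, and let $\{i,j,k\}=\{1,2,3\}$. Then every $y\in V_j$ is adjacent to both or neither of $x_i$ and~$x_k$.}
If $y$ were adjacent to $x_k$ but not to~$x_i$, then the vertex $x_j$ and the edges $v_ix_i$ and $yx_k$ would form an induced $P_1+2P_2$ in~$G$.

\clm{2}{$Z$ is independent.}
Otherwise, by symmetry, there are independent sets $\{x_1,x_2,x_3\}$ and $\{y_1,y_2,y_3\}$ with $x_i,y_i\in V_i$ such that $x_1y_2$ is an edge. Three applications of Claim~1 show in turn that $y_2x_3$, $x_3y_1$ and $y_1x_2$ are edges. But then $x_1y_2$ and $y_1x_2$ form an induced $2P_2$ in $G[V_1\cup V_2]$, a contradiction.

\medskip\noindent
By Claim~1 and the definition of~$Z$, each set $V_j\setminus Z$ is complete to $Z\setminus V_j$. By Claim~2, three more bipartite complementations make every vertex of $Z$ isolated. The rest of $H$ belongs to~$\cal T$. So a bounded number of operations turns $G$ into the disjoint union of a $P_4$-free graph and a graph in~$\cal T$. Lemmas~\ref{l-prime}, \ref{l-operations} and~\ref{l-tripartite} complete the proof.\qed
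\end{proof}

\section{A New Non-Well-Quasi-Ordered Class}\label{s-no}

Our antichain hides a path inside a clique: two vertices of the clique are consecutive on the path exactly when they lie in a common induced~$2P_2$. We then use the standard device of marking the two ends by duplicating vertices. Two vertices are {\em true twins} if they are adjacent and have the same other neighbours.

\begin{theorem}\label{t-no}
The class of $(\gem,P_2+P_3)$-free graphs is not well-quasi-ordered by the induced subgraph relation.
\end{theorem}

\begin{proof}
For $n\geq3$, let $F_n$ consist of a clique $X=\{x_1,\ldots,x_{n+1}\}$ and independent sets $Y=\{y_1,\ldots,y_n\}$ and $Z=\{z_1,\ldots,z_n\}$, where
\begin{align*}
x_hz_j\in E(F_n)&\iff h<j,\\
y_iz_j\in E(F_n)&\iff i\leq j,\\
y_ix_h\in E(F_n)&\iff i+2\leq h.
\end{align*}
Obtain $G_n$ from $F_n$ by adding a true twin $y_1'$ of~$y_1$, and then a true twin $z_n'$ of~$z_n$.

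\clm{1}{$F_n$ is gem-free.}
Each of $X\cup Y$ and $X\cup Z$ consists of a clique and an independent set whose neighbourhoods in the clique are nested. So both induce $P_4$-free graphs. This deals with $N(z_j)\subseteq X\cup Y$ and $N(y_i)\subseteq X\cup Z$. The set $N(x_a)$ is the union of
\[
\{x_h\mid h<a\}\cup\{y_i\mid i\leq a-2\}
\quad\text{and}\quad
\{x_h\mid h>a\}\cup\{z_j\mid j>a\}.
\]
These two sets induce $P_4$-free graphs and are complete to each other. Since $\overline{P_4}$ is connected, $N(x_a)$ contains no induced $P_4$ either.

\clm{2}{$F_n$ is $(P_2+P_3)$-free, and the sets inducing a $2P_2$ are exactly the sets $\{x_a,x_{a+1},y_a,z_a\}$ for $1\leq a\leq n$.}
The table lists the vertices that are anti-complete to each edge.
\[
\begin{array}{l@{\qquad}c@{\qquad}c@{\qquad}c}
\text{edge}&x_h&y_i&z_j\\ \hline
x_ax_b\ \ (a<b)&\text{none}&i\geq b-1&j\leq a\\
x_az_b\ \ (a<b)&\text{none}&i>b&j\leq a\\
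y_ax_b\ \ (a+2\leq b)&\text{none}&i\geq b-1&j<a\\
y_az_b\ \ (a\leq b)&b\leq h\leq a+1&i>b&j<a
\end{array}
\]
In the first row, the listed vertices span an edge only if $b=a+1$, and then the only edge is $y_az_a$. In the other rows $i>j$, so no listed $y_i$ is adjacent to a listed~$z_j$. In the last row we also have $j<h\leq i$, so no listed $x_h$ is adjacent to a listed $y_i$ or~$z_j$. That row therefore gives an edge only if $a=b$, and then the only edge is $x_ax_{a+1}$. No row gives two edges, and the claim follows.

\clm{3}{$G_n$ is $(\gem,P_2+P_3)$-free.}
An induced subgraph of $G_n$ containing neither of the pairs $\{y_1,y_1'\}$ and $\{z_n,z_n'\}$ is isomorphic to an induced subgraph of~$F_n$. The gem has no true twins, and the only true twins in $P_2+P_3$ form its~$P_2$. So it remains to check that the non-neighbours of $y_1$, and those of~$z_n$, contain no induced~$P_3$. The non-neighbours of $y_1$ are $x_1,x_2,y_2,\ldots,y_n$, and they span only the edge $x_1x_2$. Those of $z_n$ are $x_n,x_{n+1},z_1,\ldots,z_{n-1}$, and they span only the edge $x_nx_{n+1}$.

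\medskip\noindent
Call an edge {\em special} if it lies in an induced~$2P_2$. By Claim~2 and the proof of Claim~3, the special edges of $G_n$ form a graph with the following components:
\begin{itemize}
\item the path $L_n$ with edges $x_ax_{a+1}$ for $1\leq a\leq n$;
\item the triangles $y_1y_1'z_1$ and $y_nz_nz_n'$;
\item the single edges $y_az_a$ for $1<a<n$.
\end{itemize}
Moreover, the two end-edges of $L_n$ each lie in three induced copies of $2P_2$ in~$G_n$, while every other edge of $L_n$ lies in exactly one.

Suppose $G_n$ embeds in~$G_m$. Special edges are mapped to special edges. As $L_n$ has at least four vertices, it is mapped onto a subpath of~$L_m$. The image of each end-edge of $L_n$ lies in at least three induced copies of $2P_2$, so it is an end-edge of~$L_m$. Hence the subpath is all of $L_m$, and $n=m$. Thus $\{G_n\mid n\geq3\}$ is an infinite antichain.\qed
\end{proof}

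\section{The Dichotomy and Future Work}\label{s-state}

\subsection{Well-Quasi-Ordering}

Write $(H_1,H_2)=(\overline{F_1},F_2)$. Complementing both forbidden graphs and swapping them interchanges $F_1$ and~$F_2$, and does not affect well-quasi-orderability. The negative results collected in~\cite[Section~6]{DLP18} can then be stated as follows.

\begin{lemma}[\cite{AL15,DLP18,KL11}]\label{l-negative}
The class of $(H_1,H_2)$-free graphs is not well-quasi-ordered by the induced subgraph relation if neither $H_1$ nor $H_2$ is a linear forest. Nor is the class of $(\overline{F_1},F_2)$-free graphs if, up to interchanging $F_1$ and~$F_2$, one of the following holds:
\begin{enumerate}[(i)]
\item $F_1\si3P_1$ and $F_2\si3P_1+P_2$, $3P_2$ or $2P_3$;
\item $F_1\si2P_2$ and $F_2\si4P_1$ or $2P_2$;
\item $F_1\si2P_1+P_2$ and $F_2\si4P_1$, $P_2+P_4$ or $P_6$;
\item $F_1\si P_1+P_4$ and $F_2\si P_1+2P_2$.
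\end{enumerate}
\end{lemma}

We can now prove our main result, including the check that no pair is left over.

\begin{theorem}\label{t-main}
For any graphs $H_1$ and $H_2$, the following are equivalent.
\begin{enumerate}
\item The class of $(H_1,H_2)$-free graphs is well-quasi-ordered by the induced subgraph relation.
\item The class of $(H_1,H_2)$-free graphs is labelled well-quasi-ordered.
\item After possibly swapping $H_1$ and $H_2$, and possibly complementing both, one of the following holds:
\begin{enumerate}[(i)]
\item $H_1\ssi P_4$;
\item $H_1=K_t$ and $H_2=sP_1$ for some $s,t$;
\item $H_1\ssi\overline{P_1+P_3}$ and $H_2\ssi P_1+P_5$, $P_2+P_4$, $P_6$ or $sP_1$ for some~$s$;
\item $H_1\ssi\dia$ and $H_2\ssi P_1+2P_2$ or $P_2+P_3$;
\item $H_1\ssi\gem$ and $H_2\ssi P_1+P_4$ or~$P_5$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly 2 implies~1. We next show that 3 implies~2. Case~(i) is part of Lemma~\ref{l-prime}, and in Case~(ii) the class is finite by Ramsey's Theorem. In Case~(iii), every connected graph in the class is triangle-free or complete multipartite~\cite{Ol88}, so by Lemma~\ref{l-prime} we may take $H_1=K_3$. The class is then finite if $H_2=sP_1$, and labelled well-quasi-ordered in the other cases by~\cite{AL15,DLP20}. Case~(iv) follows from Theorem~\ref{t-diamond} and Lemma~\ref{l-known}, and Case~(v) from Theorems~\ref{t-p5} and~\ref{t-cogem}.

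Finally, assume that 1 holds and that neither $H_1$ nor $H_2$ is an induced subgraph of~$P_4$. By Lemma~\ref{l-negative} and complementation, one of them is a linear forest and one is the complement of a linear forest. A linear forest that is not an induced subgraph of $P_4$ contains an induced $3P_1$ or~$2P_2$, so its complement contains a cycle. We may therefore write $(H_1,H_2)=(\overline{F_1},F_2)$, where $F_1$ and $F_2$ are linear forests and neither is an induced subgraph of~$P_4$. We are free to interchange $F_1$ and~$F_2$.

First suppose that $F_1\ssi P_1+P_3$. Then $F_1\si3P_1$, so $F_2$ is $(3P_1+P_2,\allowbreak 3P_2,2P_3)$-free. If $F_2$ has an edge, then it has at most three components. With one component, $F_2\ssi P_6$. With two, $F_2\ssi P_1+P_5$ or $P_2+P_4$. With three, $F_2\ssi2P_1+P_3$ or $P_1+2P_2$, and both of these are induced subgraphs of $P_1+P_5$. So Case~(iii) holds.

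We may now assume that neither forest is an induced subgraph of $P_4$ or of $P_1+P_3$. Then each contains an induced $4P_1$, $2P_1+P_2$ or~$2P_2$. If one contains $4P_1$, then by Lemma~\ref{l-negative} the other is $(2P_1+P_2,2P_2)$-free and so contains $4P_1$ too. By symmetry, both then contain $4P_1$ and are $(2P_1+P_2)$-free. Such linear forests are edgeless, so Case~(ii) holds.

It remains to consider two $4P_1$-free forests. One of them, say~$F_1$, is $2P_2$-free, so it is $2P_1+P_2$ or $P_1+P_4$. By Lemma~\ref{l-negative}, $F_2$ is $(4P_1,3P_2,P_2+P_4,P_6)$-free. Hence $F_2$ has at most five vertices and is one of
\[
2P_1+P_2,\quad 2P_2,\quad P_1+P_4,\quad P_5,\quad P_1+2P_2,\quad P_2+P_3.
\]
For the first four, Case~(v) holds. For the last two, Lemma~\ref{l-negative} and Theorem~\ref{t-no} rule out $F_1=P_1+P_4$, so Case~(iv) holds.\qed
\end{proof}

By Theorem~\ref{t-main} and the example in~\cite{BEV18}, the answer to the following question lies between $3$ and~$14$.

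\begin{oproblem}
What is the least number of forbidden induced subgraphs needed to define a class that is well-quasi-ordered, but not labelled well-quasi-ordered?
\end{oproblem}

\subsection{Well-Quasi-Ordering versus Clique-Width}

Every class listed in Theorem~\ref{t-main} has bounded clique-width. For $H_2=P_2+P_4$ in Case~(iii) this follows from~\cite{DLP20}, and the other cases appear in the summary in~\cite[Section~6]{DLP18}. Alternatively, one can combine statement~2 of the theorem with~\cite{DMT26}. Either way, we obtain the following.

\begin{corollary}
Conjecture~\ref{c-f} holds for every class defined by two forbidden induced subgraphs.
\end{corollary}

\noindent
The conjecture remains open for three or more forbidden induced subgraphs. Also, Theorem~\ref{t-no} verifies it for the last bigenic class without determining the clique-width of that class, so we leave the following question from~\cite{DDP17,DLP18} unanswered.

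\begin{oproblem}
Is the clique-width of $(\gem,P_2+P_3)$-free graphs bounded?
\end{oproblem}

\begin{thebibliography}{99}

\bibitem{AL15}
A.~Atminas and V.~V. Lozin.
Labelled induced subgraphs and well-quasi-ordering.
{\em Order}, 32(3):313--328, 2015.

\bibitem{BK05}
A.~Brandst\"adt and D.~Kratsch.
On the structure of ($P_5$,gem)-free graphs.
{\em Discrete Applied Mathematics}, 145(2):155--166, 2005.

\bibitem{BLM04}
A.~Brandst\"adt, H.-O. Le, and R.~Mosca.
Gem- and co-gem-free graphs have bounded clique-width.
{\em International Journal of Foundations of Computer Science}, 15(1):163--185, 2004.

\bibitem{BLM05}
A.~Brandst\"adt, H.-O. Le, and R.~Mosca.
Chordal co-gem-free and ($P_5$,gem)-free graphs have bounded clique-width.
{\em Discrete Applied Mathematics}, 145(2):232--241, 2005.

\bibitem{BEV18}
R.~Brignall, M.~Engen, and V.~Vatter.
A counterexample regarding labelled well-quasi-ordering.
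{\em Graphs and Combinatorics}, 34(6):1395--1409, 2018.

\bibitem{Cu82}
W.~H. Cunningham.
Decomposition of directed graphs.
{\em SIAM Journal on Algebraic and Discrete Methods}, 3(2):214--228, 1982.

\bibitem{DDP17}
K.~K. Dabrowski, F.~Dross, and D.~Paulusma.
Colouring diamond-free graphs.
{\em Journal of Computer and System Sciences}, 89:410--431, 2017. arXiv:1512.07849.

\bibitem{DJP19}
K.~K. Dabrowski, M.~Johnson, and D.~Paulusma.
Clique-width for hereditary graph classes.
In {\em Surveys in Combinatorics 2019}. Cambridge University Press, 2019. arXiv:1901.00335.

\bibitem{DLP18}
K.~K. Dabrowski, V.~V. Lozin, and D.~Paulusma.
Well-quasi-ordering versus clique-width: New results on bigenic classes.
{\em Order}, 35(2):253--274, 2018. arXiv:1611.03671.

\bibitem{DLP20}
K.~K. Dabrowski, V.~V. Lozin, and D.~Paulusma.
Clique-width and well-quasi-ordering of triangle-free graph classes.
{\em Journal of Computer and System Sciences}, 108:64--91, 2020. arXiv:1711.08837.

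\bibitem{DRT10}
J.~Daligault, M.~Rao, and S.~Thomass\'e.
Well-quasi-order of relabel functions.
{\em Order}, 27(3):301--315, 2010.

\bibitem{Da90}
P.~Damaschke.
Induced subgraphs and well-quasi-ordering.
{\em Journal of Graph Theory}, 14(4):427--435, 1990.

\bibitem{DMT26}
J.~Duron, N.~M\"ahlmann, and S.~Toru\'nczyk.
Hereditary 2-WQO graph classes have bounded clique-width.
arXiv:2607.10939, 2026.

\bibitem{Hi52}
G.~Higman.
Ordering by divisibility in abstract algebras.
{\em Proceedings of the London Mathematical Society}, s3--2(1):326--336, 1952.

\bibitem{KM18}
T.~Karthick and F.~Maffray.
Coloring (gem, co-gem)-free graphs.
{\em Journal of Graph Theory}, 89(3):288--303, 2018.

\bibitem{KL11}
N.~Korpelainen and V.~V. Lozin.
Two forbidden induced subgraphs and well-quasi-ordering.
{\em Discrete Mathematics}, 311(16):1813--1822, 2011.

\bibitem{LRZ18}
V.~V. Lozin, I.~Razgon, and V.~Zamaraev.
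Well-quasi-ordering versus clique-width.
{\em Journal of Combinatorial Theory, Series B}, 130:1--18, 2018.

\bibitem{MR05}
F.~de Montgolfier and M.~Rao.
The bi-join decomposition.
{\em Electronic Notes in Discrete Mathematics}, 22:173--177, 2005.

\bibitem{NW63}
C.~St.~J.~A. Nash-Williams.
On well-quasi-ordering finite trees.
{\em Proceedings of the Cambridge Philosophical Society}, 59:833--835, 1963.

\bibitem{Ol88}
S.~Olariu.
Paw-free graphs.
{\em Information Processing Letters}, 28(1):53--54, 1988.

\bibitem{Ra06}
M.~Rao.
{\em D\'ecompositions de graphes et algorithmes efficaces}.
PhD thesis, Universit\'e Paul Verlaine, Metz, 2006.

\bibitem{RS04}
N.~Robertson and P.~D. Seymour.
Graph minors. XX. Wagner's conjecture.
{\em Journal of Combinatorial Theory, Series B}, 92(2):325--357, 2004.

\end{thebibliography}

\end{document}
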